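\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\HS{\mathrm{HS}}
\newcommand\wh{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ir}{Irred}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
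\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}

\title{\bf Relative property (T), property (F) and finite quotients of\\ discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Brannan, Chirvasitu and Wang proved that a discrete quantum group with property (T) and Kirchberg's factorization property (F) has a residually finite-dimensional group algebra. We show that relative property (T) suffices. This follows from a linear, dimension-free stability estimate for almost invariant projections, which characterizes relative property (T) and needs no unimodularity. We then ask whether the conclusion can be upgraded to residual finiteness in its original sense, that of having enough finite quotients, as in Kirchberg's theorem for groups. It cannot: every finitely generated residually finite group embeds in an infinite discrete quantum group with properties (T) and (F) that has no non-trivial finite quantum quotient at all.
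\end{abstract}

\tableofcontents

\section*{Introduction}

The Hopf $*$-algebras attached to compact quantum groups can be viewed as group algebras $\bC\Gamma$ of discrete quantum groups $\Gamma$, and one can then ask which theorems about discrete groups remain true for them. This paper is about Kirchberg's theorem \cite{kirch} that a Kazhdan group with the factorization property, or property (F), is residually finite. Its proof has two steps. An analytic argument produces a separating family of finite-dimensional unitary representations, and Malcev's theorem on linear groups \cite{mal} turns these into finite quotients.

The first step was quantized by Bhattacharya, Brannan, Chirvasitu and Wang. Their main result \cite[Theorem 3.1]{bbcw} says that a discrete quantum group with properties (T) and (F) is finitely generated and {\it RFD}, meaning that finite-dimensional $*$-representations separate the points of $\bC\Gamma$. We first weaken its hypothesis and sharpen its conclusion (Theorem \ref{th.rel}).

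\begin{theoremN}
Let $\Lambda\le\Gamma$ be countable discrete quantum groups. The pair $(\Gamma,\Lambda)$ has property (T) if and only if there is a finite set $F\subset\bC\Gamma$ with the following property: in any $*$-representation $\pi$ of $\bC\Gamma$, every finite-rank projection $q$ satisfies
\[
\|q-q'\|_{\HS}\le\max_{a\in F}\|[\pi(a),q]\|_{\HS}
\]
for some finite-rank projection $q'$ commuting with $\pi(\bC\Lambda)$.

In that case every amenable trace on $\bC\Gamma$ restricts on $\bC\Lambda$ to a limit of normalized characters of finite-dimensional $*$-representations. In particular, if $\Gamma$ has property (F) then $\Lambda$ is RFD.
\end{theoremN}

Property (T) implies finite generation \cite{fim}, so \cite[Theorem 3.1]{bbcw} is the case $\Lambda=\Gamma$ of the last sentence.

The full analogue of Kirchberg's theorem would include the second step, and assert that (T) and (F) yield enough finite quantum quotients. Five notions of residual finiteness of this stronger kind are proposed for further study in \cite[\S1.3]{bbcw}. Our second result (Theorem \ref{th.nofin} and Corollary \ref{cor.emb}) shows that (T) and (F) imply none of them, and do not even yield a single non-trivial finite quotient.

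\begin{theoremN}
There is an infinite discrete quantum group $\Gamma$ with properties (T) and (F) which has no non-trivial finite quantum quotient, no non-trivial action on a finite set and no proper quantum subgroup of finite index. It can be chosen to contain any given finitely generated residually finite group. Alternatively, it can be chosen to have an inner faithful finite-dimensional $*$-representation.
\end{theoremN}

An inner faithful representation \cite{bb} is the quantum counterpart of a faithful representation of a group. Thus Malcev's theorem fails for discrete quantum groups, even for those with property (T).

We now place these statements in context. Property (T) for discrete quantum groups is due to Fima \cite{fim}, and property (F) to Bhattacharya and Wang \cite{bw}. Examples with property (T) were constructed in \cite{fim,fmp,vv}. The RFD property is known for the duals of the free orthogonal and unitary quantum groups \cite{chi,chi2} and of the quantum reflection groups \cite{bcf}. In these last works, as in \cite{bbcw}, `residually finite' means finitely generated and RFD.

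For ordinary groups, the qualitative part of Theorem 1 follows on combining Kirchberg's argument with a theorem of Jolissaint \cite{jol}: under relative property (T), almost invariant vectors are close to $\Lambda$-invariant ones. For {\it normal} quantum subgroups this closeness appears in \cite[Section 4]{bbcw} and \cite{bcv}, where one uses that the $\Lambda$-invariant vectors form a $\Gamma$-subrepresentation. We prove it for arbitrary quantum subgroups, with a linear bound, by a Baire category argument in the spirit of \cite{kp,bk}.

The basic example for Theorem 2 is explicit. Its group algebra is generated by $SL_5(\bF_p)$ and one more unitary of order $p$, and is a Hopf image in the sense of Banica and Bichon \cite{bb}. Property (T) comes from the almost orthogonality method of Dymara--Januszkiewicz \cite{dj} and Ershov--Jaikin-Zapirain \cite{ej}. The new point is that the extra generator forces an elementary matrix to lie in a {\it divisible} group of group-like elements, so that it dies in every finite quotient. A finitely generated group with enough finite-dimensional representations has no non-trivial divisible subgroup, so this mechanism has no classical counterpart.

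Section \ref{se.prel} fixes notation, Section \ref{se.rel} proves Theorem 1, and Section \ref{se.nofin} contains the construction. Section \ref{se.ex} completes the proof of Theorem 2 and gives an application of Theorem 1.

\section{Preliminaries}\label{se.prel}

General references are \cite{dk,nt}. A {\it CQG algebra} is a Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary corepresentations. A discrete quantum group $\Gamma=\wh G$ is specified by a CQG algebra $\cA=\bC\Gamma=\cA(G)$. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$, $\eps$ and $S$ for the structure maps, $\cA^+=\ker\eps$, and $\Gr(\cA)$ for the group of group-like elements. The finite-dimensional corepresentations form a category $\Rep(G)$ whose set of irreducible classes is $\ir(G)$, and $\Gamma$ is {\it countable} if $\ir(G)$ is. A quantum subgroup $\Lambda\le\Gamma$ is a Hopf $*$-subalgebra $\cB=\bC\Lambda$ of $\cA$. The Haar state of $\cA$ is faithful and restricts to that of $\cB$.

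Representations of $\cA$ are unital $*$-representations on Hilbert spaces. For each $a\in\cA$ the norm $\|\pi(a)\|$ is bounded independently of $\pi$. The states of $\cA$ form a compact space under pointwise convergence, and are closed under the convolution $\mu*\nu=(\mu\otimes\nu)\Delta$.

We need the following part of Woronowicz's modular theory. Each irreducible unitary corepresentation can be written in an orthonormal basis as $u=(u_{ij})$ with
\begin{equation}\label{eq:mod}
S(u_{ij})=u_{ji}^*,\qquad S^2(u_{ij})=\frac{\lambda_j}{\lambda_i}u_{ij},
\end{equation}
where $\lambda_i>0$ and $\sum\lambda_i=\sum\lambda_i^{-1}$. The formula $f_t(u_{ij})=\delta_{ij}\lambda_i^{\sqrt{-1}\,t}$ defines a $*$-character of $\cA$ for every real $t$. The {\it unitary antipode} $R(u_{ij})=(\lambda_i/\lambda_j)^{1/2}u_{ji}^*$ is a $*$-anti-automorphism preserving $\eps$ and every Hopf $*$-subalgebra.

\subsection{Relative property (T)}

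A net of unit vectors $\xi_i$ in a representation $\pi$ is {\it almost invariant} if $\pi(a)\xi_i\to0$ for all $a\in\cA^+$. A vector is {\it $\Lambda$-invariant} if $\pi(\cB^+)$ annihilates it. These are the usual notions, rewritten as in \cite[Section 2]{ky}. In any representation, $P$ will denote the orthogonal projection onto the $\Lambda$-invariant vectors. If $H$ is the underlying Hilbert space, then $\ker P$ is the closed span of $\pi(\cB^+)H$. Bounded $\cB$-intertwiners commute with $P$.

\begin{definition}[\cite{fmp}, {\cite[Section 4]{bbcw}}]
The pair $(\Gamma,\Lambda)$ has {\it property (T)} if $P\neq0$ in each representation of $\cA$ that has an almost invariant net. For $\Lambda=\Gamma$ this is property (T) of $\Gamma$.
\end{definition}

\subsection{Property (F)}

Write $\Tr$ for the usual trace, $\|\cdot\|_{\HS}$ for the associated Hilbert--Schmidt norm, and $\tr$ for the normalized trace on matrices. A tracial state $\tau$ on $\cA$ is {\it amenable} if there are unital completely positive maps $\varphi_i:C^*(\Gamma)\to M_{n_i}$ on the enveloping $C^*$-algebra such that
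\begin{equation}\label{eq:am}
\tr\varphi_i(a)\to\tau(a),\qquad \tr\big(\varphi_i(a^*a)-\varphi_i(a)^*\varphi_i(a)\big)\to0\qquad(a\in\cA).
\end{equation}
See \cite[Theorem 6.2.7]{bo} for equivalent conditions. One says that $\Gamma$ has {\it property (F)} if its Haar state is an amenable trace. We will use that every RFD discrete quantum group has property (F) \cite[Theorem 2.1]{bbcw}.

\subsection{Finite quotients}

For a group, having a non-trivial finite quotient, a non-trivial action on a finite set, or a proper subgroup of finite index are equivalent conditions. We treat their quantum versions separately.

A {\it finite quotient} of $\Gamma$ is a finite-dimensional Hopf algebra quotient of $\cA$, and is trivial if it is $\bC$. An {\it action on a finite set} $Y$ is an $\cA$-module algebra structure on the function algebra $\bC^Y$, and is trivial if $\cA$ acts through $\eps$. Finally, the {\it cosets} of $\Lambda\le\Gamma$ are the classes of the equivalence relation on $\ir(G)$ in which $x\sim y$ when $y$ is contained in $x\otimes v$ for some corepresentation $v$ of $\cB$. The subgroup has {\it finite index} if there are finitely many cosets.

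Each of the five conditions in \cite[\S1.3]{bbcw} requires a non-trivial $\Gamma$ to have a non-trivial finite quotient.

\section{Property (F) and relative property (T) imply RFD}\label{se.rel}

Throughout this section $\Lambda\le\Gamma$ are countable discrete quantum groups, not assumed unimodular, with group algebras $\cB\subseteq\cA$.

\begin{theorem}\label{th.rel}
The following are equivalent.
\begin{enumerate}
\item[(1)] The pair $(\Gamma,\Lambda)$ has property (T).
\item[(2)] There is a finite set $F\subset\cA$ such that, for every representation $\pi:\cA\to B(H)$ and finite-rank projection $q\in B(H)$, some finite-rank projection $q'\in\pi(\cB)'$ satisfies
\[
\|q-q'\|_{\HS}\le\max_{a\in F}\|[\pi(a),q]\|_{\HS}.
\]
\end{enumerate}
If they hold and $\tau$ is an amenable trace on $\cA$, then $\tau|_\cB$ is a pointwise limit of traces $\tr\circ\rho$, with $\rho$ a finite-dimensional representation of $\cB$. If moreover $\Gamma$ has property (F), then $\Lambda$ is RFD.
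\end{theorem}

Multiplicative constants in such estimates can always be absorbed by rescaling $F$. We need two preparatory results. The first compares the two antipodes. Its part (b) is a quantitative form of the fact that traces factor through the Kac quotient \cite{sol}.

\begin{lemma}\label{le.RS}
\begin{enumerate}
\item[(a)] If $a\in\cA^+$ then $a+R(a)\in(\cA^+)^2$.
\item[(b)] For each $c\in(R-S)(\cA)$ there is a finite set $F\subset\cA$ such that
\[
\|q\pi(c)\|_{\HS}\le\max_{a\in F}\|[\pi(a),q]\|_{\HS}
\]
for all representations $\pi$ and finite-rank projections $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The range of $R-S$ is spanned by the elements $u_{ij}^*$ with $\lambda_i\ne\lambda_j$.

(a) For $a\in\cA^+$ we have
\[
\big(a_{(1)}-\eps(a_{(1)})\big)\big(S(a_{(2)})-\eps(a_{(2)})\big)=-a-S(a).
\]
Hence $S=-\id$ and $S^2=\id$ on $\cA^+/(\cA^+)^2$. By \eqref{eq:mod}, $u_{ij}$ and its adjoint lie in $(\cA^+)^2$ whenever $\lambda_i\neq\lambda_j$. So $R(a)\equiv S(a)\equiv-a$ modulo $(\cA^+)^2$.

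(b) Unitarity gives $\sum_iu_{ij}^*u_{ij}=1=\sum_ju_{ij}u_{ij}^*$. The antipode axiom for $u_{ii}^*$, together with \eqref{eq:mod}, gives $\sum_j\lambda_ju_{ij}^*u_{ij}=\lambda_i$. Expanding the square, we obtain
\[
\sum_{i,j}(\lambda_i-\lambda_j)^2u_{ij}^*u_{ij}=\sum_{i,j}\lambda_i^2\,(u_{ij}^*u_{ij}-u_{ij}u_{ij}^*).
\]
Any bounded operator $T$ satisfies
\[
\Tr\big(q(T^*T-TT^*)\big)=\|(1-q)Tq\|_{\HS}^2-\|qT(1-q)\|_{\HS}^2\le\|[T,q]\|_{\HS}^2.
\]
Therefore $\sum_{i,j}(\lambda_i-\lambda_j)^2\|q\pi(u_{ij}^*)\|_{\HS}^2\le\sum_{i,j}\lambda_i^2\|[\pi(u_{ij}),q]\|_{\HS}^2$, which proves (b).
\end{proof}

The second is the quantum version of Jolissaint's theorem.

\begin{proposition}\label{pr.jol}
If $(\Gamma,\Lambda)$ has property (T), then there is a finite set $F\subset\cA^+$ such that
\[
\|\xi-P\xi\|\le\max_{a\in F}\|\pi(a)\xi\|
\]
for every vector $\xi$ in every representation $\pi$ of $\cA$.
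\end{proposition}
\begin{proof}
If a state $\mu$ is realized by a unit vector $\xi$ in a representation $\pi$, put
\[
m_a(\mu)=\|P\pi(a)\xi\|^2=\inf_{c\in\operatorname{span}\cB^+\cA}\mu\big((a-c)^*(a-c)\big)\qquad(a\in\cA).
\]
The second expression follows from the description of $\ker P$, applied in the cyclic subspace of $\xi$. It shows that $m_a$ is well defined and upper semicontinuous. Write $m=m_1$.

\medskip
{\bf Step 1: $m(\mu)\to1$ as $\mu\to\eps$.} Otherwise there are states $\nu_i\to\eps$ with $m(\nu_i)\to\theta<1$. Realize them by unit vectors $\eta_i$ in representations $\rho_i$, so that $\|\rho_i(c)\eta_i-\eps(c)\eta_i\|\to0$ for all $c\in\cA$. For any vector $\zeta$ in any representation $\pi$ it follows that
\begin{equation}\label{eq:tens}
\big\|(\pi\otimes\rho_i)(\Delta c)(\zeta\otimes\eta_i)-\pi(c)\zeta\otimes\eta_i\big\|\to0.
\end{equation}
Taking $c\in\cB^+$ gives $P(\pi(c)\zeta\otimes\eta_i)\to0$. By density, $P(\zeta\otimes\eta_i)\to0$ whenever $P\zeta=0$. If instead $P\zeta=\zeta$, then $\eta\mapsto\zeta\otimes\eta$ is a $\cB$-intertwiner, so $P(\zeta\otimes\eta_i)=\zeta\otimes P\eta_i$. Thus $\|P(\zeta\otimes\eta_i)\|^2\to\theta\|P\zeta\|^2$ for every $\zeta$. Using \eqref{eq:tens} once more, we get
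\[
\mu*\nu_i\to\mu\qquad\text{and}\qquad m_a(\mu*\nu_i)\to\theta\,m_a(\mu)
\]
for every state $\mu$ and every $a\in\cA$.

Fix $a$ and $t>0$. Let $Z_0=\{\mu:m_a(\mu)<t\}$ and $Z_n=\{\mu:\theta^nm_a(\mu)<t\}$ for $n\ge1$. We have just shown that $Z_{n+1}\subseteq\overline{Z_n}$. The $Z_n$ cover the state space, so the open set $Z_0$ is dense. Now let $a$ run over a countable basis of $\cA$ and $t$ over the positive rationals. By Baire's theorem, the states on which every $m_a$ vanishes are dense. In their GNS representations $P=0$. The direct sum of these representations has $P=0$, and it has an almost invariant net because $\eps$ is a limit of its vector states. This contradicts property (T).

\medskip
{\bf Step 2: the linear bound.} The quantity $m(\mu)$ depends only on $\mu|_\cB$, and makes sense for any state of $\cB$. Taking direct sums shows that $m$ preserves countable convex combinations. Splitting $\xi$ as $P\xi+(1-P)\xi$ shows that, when $m(\mu)<1$,
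\begin{equation}\label{eq:split}
\mu|_\cB=m(\mu)\,\eps+(1-m(\mu))\,\mu'
\end{equation}
for a state $\mu'$ of $\cB$ with $m(\mu')=0$. Conversely, if $\mu-t\eps$ is positive on $\cB$ then
\[
t\le\inf_{b\in\cB^+}\mu\big((1-b)^*(1-b)\big)=m(\mu).
\]
So $m(\mu)$ is the largest such $t$, and in particular $m(\mu\circ R)=m(\mu)$.

Suppose that no finite set works. For each non-empty finite $F\subset\cA^+$, choose a unit vector $\xi_F$ in a representation $\pi_F$ with
\[
\max_{a\in F}\|\pi_F(a)\xi_F\|<\delta_F:=\|\xi_F-P\xi_F\|.
\]
Order the sets $F$ by inclusion. They eventually contain any given multiple of a given $a\in\cA^+$, so $\|\pi_F(a)\xi_F\|=o(\delta_F)$. The vector states $\mu_F$ therefore satisfy $\mu_F(c)=o(\delta_F^2)$ for each $c\in(\cA^+)^2$. Put
\[
\nu_F=\tfrac12(\mu_F+\mu_F\circ R),\qquad L_F=\delta_F^{-2}(\nu_F-\eps).
\]
By Lemma \ref{le.RS}(a), $L_F\to0$ pointwise. The convolution exponential $\exp_*(L_F)$ is a state, being a Poisson average of convolution powers of $\nu_F$. On each corepresentation it is a matrix exponential, so $\exp_*(L_F)\to\eps$.

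On the other hand $m(\nu_F)=1-\delta_F^2$, so \eqref{eq:split} gives $L_F|_\cB=\nu_F'-\eps$ with $m(\nu_F')=0$. Consequently
\[
m\big(\exp_*(L_F)\big)=e^{-1}\sum_{n\ge0}\frac{m\big((\nu'_F)^{*n}\big)}{n!}\le1-e^{-1},
\]
which contradicts Step 1.
\end{proof}

The passage from invariant Hilbert--Schmidt operators to finite-dimensional representations in the next proof follows the scheme of \cite{kirch,bbcw}.

\begin{proof}[Proof of Theorem \ref{th.rel}]
{\bf (1) $\Rightarrow$ (2)} Applying Proposition \ref{pr.jol} to the one-dimensional representations $f_t$ shows that $f_t=\eps$ on $\cB$ for small $t$. Hence all $\lambda_i$ equal $1$ for corepresentations of $\cB$, and $R=S$ on $\cB$.

Left multiplication by $\pi$ and right multiplication by $\pi\circ R$ are commuting representations of $\cA$ on the Hilbert--Schmidt operators on $H$. So
\[
\sigma(a)w=\pi(a_{(1)})\,w\,\pi(R(a_{(2)}))
\]
defines a representation. For $a\in\cA^+$ we have $a_{(1)}S(a_{(2)})=0$, and hence
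\[
\sigma(a)q=\pi(a_{(1)})\,q\,\pi\big((R-S)(a_{(2)})\big)+[\pi(a_{(1)}),q]\,\pi(S(a_{(2)})).
\]
Apply Proposition \ref{pr.jol} to $\sigma$, and Lemma \ref{le.RS}(b) to the first term. We obtain a finite set $F$, independent of $\pi$ and $q$, such that the $\Lambda$-invariant component $w$ of $q$ satisfies
\[
\|q-w\|_{\HS}\le\tfrac12\max_{a\in F}\|[\pi(a),q]\|_{\HS}.
\]
For $b\in\cB$,
\[
\pi(b)w=\pi(b_{(1)})\,w\,\pi(S(b_{(2)}))\pi(b_{(3)})=\big(\sigma(b_{(1)})w\big)\pi(b_{(2)})=w\pi(b).
\]
Thus $h=\frac12(w+w^*)$ commutes with $\pi(\cB)$, and $\|q-h\|_{\HS}\le\|q-w\|_{\HS}$. Let $q'$ be the spectral projection of $h$ for $[\frac12,\infty)$. It has finite rank and commutes with $\pi(\cB)$. Among finite-rank projections $r$ it minimizes
\[
\|h-r\|_{\HS}^2=\Tr(h^2)+\Tr\big(r(1-2h)\big).
\]
Hence $\|q-q'\|_{\HS}\le2\|q-h\|_{\HS}$, and (2) follows.

\medskip
{\bf (2) $\Rightarrow$ (1)} Suppose that $\pi$ has an almost invariant net $(\xi_i)$ and no non-zero $\Lambda$-invariant vector. In $\pi\oplus\eps$, let $q_i$ be the projection onto the line through $\xi_i\oplus1$. Its commutator with each fixed element of $\cA$ tends to $0$ in Hilbert--Schmidt norm. Any $q'$ commuting with $\cB$ commutes with $P$, which is here the projection onto the second summand. So $\|q_i-q'\|_{\HS}\ge\|[P,q_i]\|_{\HS}=1/\sqrt2$, and (2) fails.

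\medskip
{\bf Amenable traces.} Assume (2) and take $\varphi_i$ as in \eqref{eq:am}. By Stinespring's theorem, $\varphi_i$ is the compression of a representation $\pi_i$ by a projection $q_i$ of rank $n_i$. The second condition in \eqref{eq:am}, for $a$ and $a^*$, says that $\|[\pi_i(a),q_i]\|_{\HS}^2=o(n_i)$. So (2) provides $q_i'\in\pi_i(\cB)'$ with $\|q_i-q_i'\|_{\HS}^2=o(n_i)$. Since
\[
q_i-q_i'=q_i(q_i-q_i')+(q_i-q_i')q_i',
\]
the trace norm of $q_i-q_i'$ is $o(n_i)$. Hence $n_i^{-1}\Tr(q_i'\pi_i(b))\to\tau(b)$ for $b\in\cB$, and in particular $n_i^{-1}\Tr(q_i')\to1$. The representations $\rho_i$ of $\cB$ on the ranges of the $q_i'$ therefore satisfy $\tr\circ\rho_i\to\tau|_\cB$.

If $\Gamma$ has property (F), take $\tau$ to be the Haar state. For $0\ne b\in\cB$ we have $\tau(b^*b)>0$, so some $\rho_i(b)$ is non-zero.
\end{proof}

\section{Properties (T) and (F) do not produce finite quotients}\label{se.nofin}

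Fix a prime $p\ge29$ and a primitive $p$-th root of unity $\omega$. Let $\cO$ be a non-zero finitely generated unital $\bF_p$-algebra that is residually finite as a ring. The case $\cO=\bF_p$ already shows all the ideas. Let $\Sigma=EL_5(\cO)$ be the group generated by the elementary matrices $e_{ij}(r)$, for $i\neq j$ and $r\in\cO$. It is residually finite and contains $SL_5(\bF_p)$.

\begin{theorem}\label{th.nofin}
There is a finitely generated RFD discrete quantum group $\Gamma=\wh G$ with properties (T) and (F), which contains $\Sigma$ and $\bZ[1/p]/\bZ$ as subgroups and satisfies the following.
\begin{enumerate}
\item[(a)] Every finite quotient of $\Gamma$ is trivial.
\item[(b)] Every action of $\Gamma$ on a finite set is trivial.
\item[(c)] $\Gamma$ has no proper quantum subgroup of finite index.
\item[(d)] Every tensor functor from $\Rep(G)$ to a fusion category sends all objects to multiples of the unit.
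\end{enumerate}
If $\cO=\bF_p$, there is also a $*$-homomorphism $\bC\Gamma\to\bC[SL_5(\bF_p)]$ that is inner faithful, i.e.\ whose kernel contains no non-zero Hopf ideal.
\end{theorem}

Part (d) says that allowing quasi-Hopf algebras as finite quotients does not help either.

From now on $[g,h]=ghg^{-1}h^{-1}$ and $e_{ij}=e_{ij}(1)$. Recall that $e_{ij}(r)$ and $e_{kl}(s)$ commute if $j\ne k$ and $i\ne l$, and that $[e_{ij}(r),e_{jk}(s)]=e_{ik}(rs)$ for distinct $i,j,k$.

\subsection{The construction}

Consider the algebraic direct product of $*$-algebras
\[
\cM=\prod_{k\ge0}(\bC\Sigma)^{\otimes k},
\]
and write $x_k$ for the components of $x\in\cM$. The groups $\Sigma^k$ are residually finite, so finite-dimensional $*$-representations separate the points of $\cM$. The map $x\otimes y\mapsto(x_k\otimes y_l)_{k,l}$ embeds $\cM\otimes\cM$ in $\prod_{k,l}(\bC\Sigma)^{\otimes(k+l)}$. Define $*$-homomorphisms
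\[
\Delta:\cM\to\prod_{k,l\ge0}(\bC\Sigma)^{\otimes(k+l)},\quad\Delta(x)=(x_{k+l})_{k,l},\qquad\qquad\eps:\cM\to\bC,\quad\eps(x)=x_0.
\]

We use two kinds of elements that $\Delta$ sends into $\cM\otimes\cM$. First, for $g\in\Sigma$, the element $\wh g=(g^{\otimes k})_k$ satisfies $\Delta(\wh g)=\wh g\otimes\wh g$. These elements form a copy $\wh\Sigma$ of $\Sigma$.

Second, let $E\le\Sigma$ be a finite abelian group with character group $E^\vee$. For $\chi\in E^\vee$ let $\Pi_\chi\in\bC E$ be the minimal projection with $g\Pi_\chi=\chi(g)\Pi_\chi$ for $g\in E$. Let $K$ be a profinite group, so that $\cA(K)$ is its Hopf algebra of locally constant functions. An arbitrary map of sets $f:E^\vee\to K$ gives a unital $*$-homomorphism
\begin{equation}\label{eq:sharp}
f^\sharp:\cA(K)\to\cM,\qquad f^\sharp(\phi)_k=\sum_{\chi_1,\dots,\chi_k}\phi\big(f(\chi_1)\cdots f(\chi_k)\big)\,\Pi_{\chi_1}\otimes\dots\otimes\Pi_{\chi_k}.
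\end{equation}
Directly from the definitions, $\Delta f^\sharp=(f^\sharp\otimes f^\sharp)\Delta$ and $\eps f^\sharp=\eps$.

Now let $a,b$ lie in a finite elementary abelian $p$-subgroup $E\le\Sigma$, and write $\chi(a)=\omega^{\alpha(\chi)}$ and $\chi(b)=\omega^{\beta(\chi)}$. Take for $K$ the Heisenberg group $K_p=\bF_p^3$, with product
\[
(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\beta+\beta',\gamma+\gamma'+\alpha\beta'),
\]
and take $f(\chi)=(\alpha(\chi),\beta(\chi),0)$. The generators $\omega^\alpha,\omega^\beta,\omega^\gamma$ of $\cA(K_p)$ are mapped to $\wh a$, $\wh b$ and a unitary $J(a,b)$, given by
\begin{equation}\label{eq:J}
J(a,b)_k=\sum_{\chi_1,\dots,\chi_k}\omega^{\sum_{l<m}\alpha(\chi_l)\beta(\chi_m)}\,\Pi_{\chi_1}\otimes\dots\otimes\Pi_{\chi_k}=\prod_{1\le l<m\le k}C(a,b)_{lm}.
\end{equation}
Here the subscripts $lm$ indicate tensor legs, and
\[
C(a,b)=\sum_{r\in\bF_p}\Pi_r(a)\otimes b^r,
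\]
with $\Pi_r(a)$ the spectral projection of $a$ for the eigenvalue $\omega^r$. The second expression in \eqref{eq:J} shows that $J(a,b)$ does not depend on $E$. The first shows that, for $a,b\in E$, the elements $J(a,b)$ commute with one another and are multiplicative in each variable. Moreover
\begin{equation}\label{eq:Jrel}
\wh g\,J(a,b)\,\wh g^{-1}=J(gag^{-1},gbg^{-1}),\qquad \Delta J(a,b)=\big(J(a,b)\otimes J(a,b)\big)\,C(\wh a,\wh b).
\end{equation}

\begin{definition}
For the rest of this section $a=e_{13}$, $b=e_{24}$ and $J=J(a,b)$. Let $W$ be the group of unitaries of $\cM$ generated by $\wh\Sigma$ and $J$, and let $\cA\subset\cM$ be its linear span.
\end{definition}

\begin{lemma}\label{le.cqg}
$(\cA,\Delta,\eps)$ is an RFD CQG algebra.
\end{lemma}
\begin{proof}
The algebra is RFD because it lies in $\cM$. It is generated by the images of $\bC\Sigma$ and $\cA(K_p)$, so $\Delta(\cA)\subseteq\cA\otimes\cA$. Both iterated coproducts of $x$ have components $x_{k+l+m}$, and $\eps$ is clearly a counit. So $\cA$ is a $*$-bialgebra. Taking tensor products of corepresentations that come from $\bC\Sigma$ and $\cA(K_p)$, we see that $\cA$ is spanned by coefficients of unitary corepresentations.

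These corepresentations are completely reducible. Indeed, in an orthonormal basis adapted to an invariant subspace, such a corepresentation has the form $\left(\begin{smallmatrix}v&w\\0&v'\end{smallmatrix}\right)$ with $v^*v=1=vv^*+ww^*$. In a finite-dimensional $*$-representation of $\cA$ these equations force $w=0$, so $w=0$ in $\cA$.

The coefficients $u_{ij}$ of a complete set of inequivalent irreducible unitary corepresentations therefore form a basis of $\cA$. By unitarity, $S(u_{ij})=u_{ji}^*$ defines an antipode.
\end{proof}

We let $\Gamma=\wh G$ be the discrete quantum group with $\bC\Gamma=\cA$.

\subsection{Property (T)}

The following estimate is a special case of the results of \cite[Section 4]{ej}. We include its short proof. For a finite group $X$ of unitaries put $Q_X=1-|X|^{-1}\sum_{x\in X}x$.

\begin{lemma}\label{le.angle}
Let $N$ be a group generated by finite abelian $p$-groups $X$ and $Y$, and suppose that $[x,y]$ is central in $N$ for all $x\in X$ and $y\in Y$. Then, in every unitary representation of $N$,
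\[
(Q_X+Q_Y)^2\ge(1-p^{-1/2})(Q_X+Q_Y).
\]
\end{lemma}
\begin{proof}
The group $N$ is finite, so we may assume that the representation is irreducible. Then $(x,y)\mapsto[x,y]$ is a scalar bicharacter. If it is trivial, $Q_X$ and $Q_Y$ commute and the inequality is clear.

Otherwise, the elements $y$ that pair trivially with $X$ form a subgroup $Y_0\le Y$ of index at least $p$. Put $P_X=1-Q_X$ and $P_Y=1-Q_Y$. Since $P_XyP_X=[x,y]P_XyP_X$ for all $x\in X$, we have $P_XyP_X=0$ for $y\notin Y_0$. Hence $\|P_XP_Y\|^2=\|P_XP_YP_X\|\le1/p$. It follows that $\|P_X+P_Y\|\le1+p^{-1/2}$, so $Q_X+Q_Y\ge1-p^{-1/2}$.
\end{proof}

\begin{proposition}\label{pr.T}
$\Gamma$ is finitely generated and has property (T).
\end{proposition}
\begin{proof}
Choose a finite-dimensional subspace $V\subseteq\cO$ that contains $1$ and generates $\cO$. Let $X_0=\langle J\rangle$, and let $X_1,\dots,X_5\le\wh\Sigma$ be the copies of
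\[
e_{12}(\bF_p),\quad e_{23}(\bF_p),\quad e_{34}(\bF_p),\quad e_{45}(\bF_p),\quad e_{51}(V).
\]
All six are finite abelian $p$-groups, and they generate $W$. Indeed, commutators of the displayed groups give all $e_{ij}$, hence $SL_5(\bF_p)$. Conjugation then gives all $e_{ij}(V)$, and further commutators give all $e_{ij}(\cO)$.

We claim that each pair $X_i,X_j$ satisfies the hypothesis of Lemma \ref{le.angle}. For $i,j\ge1$ this is immediate from the relations between elementary matrices. For the remaining pairs we compute as follows.
\[
\begin{array}{c|c|c|c}
y&yay^{-1}&yby^{-1}&[\wh y,J]\\ \hline
e_{12}(r)&a&e_{14}(r)\,b&J(a,e_{14}(r))\\
e_{23}(r)&a&b&1\\
e_{34}(r)&e_{14}(-r)\,a&b&J(e_{14}(-r),b)\\
e_{45}(r)&a&e_{25}(-r)\,b&J(a,e_{25}(-r))\\
e_{51}(r)&e_{53}(r)\,a&b&J(e_{53}(r),b)
\end{array}
\]
In each row, the new elementary matrix commutes with $a=e_{13}$ and $b=e_{24}$, so the three lie in a finite elementary abelian $p$-group. This justifies the last column, by \eqref{eq:Jrel} and bimultiplicativity, and shows that $[\wh y,J]$ commutes with $J$. In the last column, both arguments of $J(\cdot,\cdot)$ commute with the whole root subgroup containing $y$. So $[\wh y,J]$ also commutes with the corresponding $X_i$. Since $[\wh y,J^s]=[\wh y,J]^s$, the claim follows.

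We conclude as in \cite[Theorem 1.2]{ej}. Let $D=\sum_{i=0}^5Q_{X_i}$, an element of $\cA^+$. In any representation $\pi$ of $\cA$, summing Lemma \ref{le.angle} over the fifteen pairs gives
\[
\pi(D)^2+4\pi(D)\ge5(1-p^{-1/2})\pi(D).
\]
Thus $\pi(D)^2\ge\kappa\,\pi(D)$, where $\kappa=1-5/\sqrt p>0$. If $\pi$ has an almost invariant net, then $0$ lies in the spectrum of $\pi(D)$. Being isolated there, it is an eigenvalue. A vector in $\ker\pi(D)$ is fixed by all $X_i$, and hence by $W$. It is $\Gamma$-invariant because $W$ spans $\cA$ and $\eps=1$ on $W$.
\end{proof}

\subsection{A divisible subgroup}

The next proposition is the heart of the construction.

\begin{proposition}\label{pr.div}
Let $z=e_{14}$. Then $\wh z$ lies in a divisible abelian $p$-subgroup of $\Gr(\cA)$.
\end{proposition}
\begin{proof}
Let $U=1+t\bF_p[[t]]$, an abelian pro-$p$ group under multiplication. It is torsion-free, since $u^p=1$ implies $(u-1)^p=0$. By Pontryagin duality, its group $U^\vee$ of continuous characters is a divisible $p$-group.

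Apply \eqref{eq:sharp} to $E=\langle z\rangle$ and $K=U$, with $f$ sending the character $z\mapsto\omega^c$ to $1+ct$. For $n\ge1$ let $\phi_n(u)=\omega^{u_n}$, where $u_n$ is the coefficient of $t^n$ in $u$. The functions $\phi_n$ generate the algebra $\cA(U)$, and
\[
f^\sharp(\phi_n)_k=\sum_{c\in\bF_p^k}\omega^{s_n(c)}\,\Pi_c,\qquad \Pi_c=\Pi_{c_1}(z)\otimes\dots\otimes\Pi_{c_k}(z),
\]
where $s_n$ is the $n$-th elementary symmetric polynomial.

It suffices to show that every $f^\sharp(\phi_n)$ lies in $W$. For then $f^\sharp(\cA(U))\subseteq\cA$, so $f^\sharp$ restricts to a group homomorphism $U^\vee\to\Gr(\cA)$. Its image is divisible, and contains $\wh z=f^\sharp(\phi_1)$ because $\phi_1$ is a character of $U$.

For $i\in\{2,3\}$ put $\mathsf x_i=e_{1i}$ and $\mathsf y_i=e_{i4}$. These four matrices commute with $z$. We have $[\mathsf x_i,\mathsf y_i]=z$, and all other pairs among them commute. The group $W$ contains $J=J(\mathsf x_3,\mathsf y_2)$. It also contains $J(\mathsf x_2,\mathsf y_3)$, which is the conjugate of $J$ by the element of $SL_5(\bF_p)$ that exchanges the second and third basis vectors and negates the fifth. Define elements of $W$ by
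\[
g^{(0)}=\wh{\mathsf x}_2,\qquad g^{(n+1)}=\begin{cases}[g^{(n)},J(\mathsf x_3,\mathsf y_2)]&n\text{ even},\\ [g^{(n)},J(\mathsf x_2,\mathsf y_3)]&n\text{ odd}.\end{cases}
\]

Fix $k$ and $c\in\bF_p^k$. The projection $\Pi_c$ commutes with the $k$-th components of all these elements, so we may compute in the corner of $(\bC\Sigma)^{\otimes k}$ cut out by $\Pi_c$. There the copy of $z$ in leg $m$ is the scalar $\omega^{c_m}$. For $v\in\bF_p^k$ put
\[
\mathsf x_i(v)=\mathsf x_i^{v_1}\otimes\dots\otimes\mathsf x_i^{v_k}.
\]
Let $\{i,j\}=\{2,3\}$. Conjugation by $\mathsf x_i(v)$ fixes $\mathsf x_j$ in every leg, and multiplies $\mathsf y_i$ in leg $m$ by $\omega^{c_mv_m}$. Since $C(\mathsf x_j,\mathsf y_i)=\sum_r\Pi_r(\mathsf x_j)\otimes\mathsf y_i^r$, this conjugation multiplies $C(\mathsf x_j,\mathsf y_i)_{lm}$ by the copy of $\mathsf x_j^{c_mv_m}$ in leg $l$. All these factors commute, so \eqref{eq:J} yields
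\[
\big[\mathsf x_i(v),J(\mathsf x_j,\mathsf y_i)_k\big]=\mathsf x_j(Tv),\qquad\text{where}\quad(Tv)_l=\sum_{m>l}c_mv_m.
\]
By induction $g^{(n)}$ equals $\mathsf x_i(T^n\mathbf 1)$ in this corner, where $\mathbf 1=(1,\dots,1)$, and $i=2$ for even $n$ and $i=3$ for odd $n$. Its commutator with $\mathsf y_i^{\otimes k}$ is $\omega$ raised to the power
\[
\sum_lc_l\,(T^n\mathbf 1)_l=\sum_{l<m_1<\dots<m_n}c_lc_{m_1}\cdots c_{m_n}=s_{n+1}(c).
\]
As $k$ and $c$ were arbitrary, $f^\sharp(\phi_{n+1})=[g^{(n)},\wh{\mathsf y}_i]\in W$ for all $n\ge0$.
\end{proof}

\begin{corollary}\label{cor.kill}
Every homomorphism from $\Gr(\cA)$ to a finite group is trivial on $\wh\Sigma$. Every group homomorphism defined on $W$ that is trivial on $\wh\Sigma$ is trivial.
\end{corollary}
\begin{proof}
A divisible group has no non-trivial finite quotient, so a homomorphism of the first kind kills $\wh z$. The normal closure of $z$ in $\Sigma$ contains every $e_{ij}$, hence every $e_{ik}(r)=[e_{ij},e_{jk}(r)]$. This proves the first statement.

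For the second, let $d=\diag(2,1,1,1,\frac12)\in SL_5(\bF_p)$. Then $dad^{-1}=a^2$ and $dbd^{-1}=b$, so
\begin{equation}\label{eq:d}
\wh d\,J\,\wh d^{-1}=J^2.
\end{equation}
Hence $J=[\wh d,J]$ lies in the normal closure of $\wh\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nofin}]
By Lemma \ref{le.cqg} and Proposition \ref{pr.T}, $\Gamma$ is finitely generated, is RFD and has property (T). It has property (F) by \cite[Theorem 2.1]{bbcw}. It contains $\Sigma$ by construction. It contains $\bZ[1/p]/\bZ$ by Proposition \ref{pr.div}, because every non-trivial divisible abelian $p$-group does.

\medskip
{\bf (a) and (b)} Let $\psi$ be a unital algebra homomorphism defined on $\cA$ such that $\psi(\Gr(\cA))$ is finite. By Corollary \ref{cor.kill}, $\psi(W)=\{1\}$, so $\psi=\eps(\cdot)1$. This applies to a finite quotient, since a finite-dimensional Hopf algebra has finitely many group-like elements. It also applies to an action on a finite set $Y$, since group-like elements act by algebra automorphisms of $\bC^Y$, that is, by permutations of $Y$.

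\medskip
{\bf (c)} Let $\cB\subseteq\cA$ define a subgroup of finite index. Write $\cA=\cA_1\oplus\dots\oplus\cA_n$, where $\cA_i$ is spanned by the coefficients of the irreducibles in the $i$-th coset and $\cA_1=\cB$. The subcoalgebras of $\cA$ that are stable under right multiplication by $\cB$ are exactly the sums of some of the $\cA_i$.

Suppose that $g\in\cA$ is invertible and that each $g\cA_i$ is a subcoalgebra. Then the $g\cA_i$ are $n$ non-zero, linearly independent sums of this kind, so $g$ permutes the $\cA_i$. This applies to every $g\in\Gr(\cA)$, and by Corollary \ref{cor.kill} the group $\wh\Sigma$ preserves each $\cA_i$. Now $C(\wh a,\wh b)\in\bC\wh\Sigma\otimes\bC\wh\Sigma$, so \eqref{eq:Jrel} shows that each $J\cA_i$ is a subcoalgebra. Hence all of $W$ permutes the $\cA_i$, and it does so trivially by Corollary \ref{cor.kill}. In particular $W\cB=\cB$, so $\cB=\cA$.

\medskip
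{\bf (d)} Let $\Phi$ be a tensor functor from $\Rep(G)$ to a fusion category with unit $\mathbf 1$. The classes of invertible objects of that category form a finite group. By Corollary \ref{cor.kill}, $\Phi(\wh g)\cong\mathbf 1$ for all $g\in\Sigma$.

For $r=1,2$, the group $K_p$ has a faithful $p$-dimensional irreducible representation with character $p\,\omega^{r\gamma}\delta_{\alpha,0}\delta_{\beta,0}$. It gives a corepresentation $v_r$ of $\cA$ with character $pJ^r\,\Pi_0(\wh a)\Pi_0(\wh b)$. Comparing characters and using \eqref{eq:d}, we get
\[
v_1\otimes\overline{v_1}\cong\bigoplus_{r,s\in\bF_p}\wh a^{\,r}\wh b^{\,s},\qquad v_1\otimes v_1\cong v_2^{\oplus p},\qquad \wh d\otimes v_1\otimes\wh d^{-1}\cong v_2.
\]
By the first isomorphism, $\theta\otimes\overline{\theta'}$ is a multiple of $\mathbf 1$ for any simple summands $\theta,\theta'$ of $\Phi(v_1)$. So $\Phi(v_1)\cong\theta^{\oplus p}$ for a single invertible $\theta$. The other two isomorphisms give $\theta\otimes\theta\cong\theta$, whence $\theta\cong\mathbf 1$. The coefficients of $v_1$ and the elements $\wh g$ generate the algebra $\cA$. Hence every irreducible of $G$ occurs in a tensor product of these corepresentations, and (d) follows.

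\medskip
Finally, consider the $*$-homomorphism $\rho:\cA\to\bC\Sigma$ given by $\rho(x)=x_1$. The map $x\mapsto x_k$ is $\rho^{\otimes k}$ composed with the iterated coproduct. A Hopf ideal contained in $\ker\rho$ is therefore annihilated by all these maps and by $\eps$, so it is zero. For $\cO=\bF_p$ this is the last assertion.
\end{proof}

\begin{remark}
The group $W$ is finitely generated and has a separating family of finite-dimensional representations, so it is residually finite by Malcev's theorem. This is consistent with Proposition \ref{pr.div}, because the roots of $\wh z$ found there are {\it linear combinations} of elements of $W$.
\end{remark}

\section{Embeddings and examples}\label{se.ex}

Varying the ring $\cO$ gives the remaining part of Theorem 2.

\begin{corollary}\label{cor.emb}
A finitely generated group is residually finite if and only if it embeds in an infinite discrete quantum group that has properties (T) and (F) and satisfies (a)--(d) of Theorem \ref{th.nofin}. There are $2^{\aleph_0}$ pairwise non-isomorphic quantum groups of this kind.
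\end{corollary}
\begin{proof}
Such a quantum group is RFD by Theorem \ref{th.rel}. Its finitely generated classical subgroups are therefore residually finite by Malcev's theorem.

Conversely, let $H$ be residually finite with generators $h_1,\dots,h_n$. We use the wreath product device of \cite{nn,wil}. Let $L\le H^\bZ\rtimes\bZ$ be generated by the shift and the sequences $(h_i^m)_{m\in\bZ}$. The commutator of the left shift with the $i$-th sequence is the constant sequence $h_i$, so $H$ embeds in $[L,L]$. For a finite quotient $Q$ of $H$, the image of $L$ in $Q^\bZ\rtimes\bZ$ involves only $|Q|$-periodic sequences, and so is virtually cyclic. These images separate the points of $L$, so $L$ is residually finite.

Hence $\cO=\bF_p[L]$ is a finitely generated residually finite ring. For $g,h\in L$, Whitehead's lemma puts $\diag(g,g^{-1},1,1,1)$ and $\diag(h,1,h^{-1},1,1)$ in $EL_5(\cO)$. Their commutator is $\diag([g,h],1,1,1,1)$. Thus $H$ embeds in $EL_5(\cO)$, and Theorem \ref{th.nofin} applies.

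There are $2^{\aleph_0}$ finitely generated residually finite groups up to isomorphism \cite{neu}. Each $\Gr(\cA)$ is countable and so contains only countably many of them. This proves the last statement.
\end{proof}

Theorem 1 also gives an obstruction to property (F) in situations where there is no infinite Kazhdan subgroup to which \cite{kirch} or \cite{bbcw} could be applied. Here is a classical illustration, in the spirit of Thom's examples \cite{thom}.

\begin{example}
Let $A=\bZ[1/2]$, and let $N=A^2\times(A/\bZ)$ with the product
\[
(v,s)(w,t)=(v+w,\,s+t+\det(v,w)).
\]
Put $\Gamma=N\rtimes SL_2(A)$. The pair $(A^2\rtimes SL_2(A),A^2)$ has property (T) \cite{sha}. Relative property (T) lifts from the abelianization of a nilpotent normal subgroup to the subgroup itself \cite{cws}, so $(\Gamma,N)$ has property (T).

In an $n$-dimensional irreducible unitary representation of $N$, the central subgroup $[N,N]=A/\bZ$ acts by scalars of determinant $1$, hence by $n$-th roots of unity. Being divisible, it acts trivially. So $N$ is not RFD, and by Theorem \ref{th.rel} the group $\Gamma$ does not have property (F). Yet every Kazhdan subgroup of $\Gamma$ is finite, because $N$ is amenable and $SL_2(A)$, a lattice in $SL_2(\mathbb R)\times SL_2(\mathbb Q_2)$, has the Haagerup property.
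\end{example}

\begin{remark}
We do not know whether the algebras in Theorem \ref{th.nofin} can be chosen finitely presented, nor whether they can be chosen to have no proper non-trivial Hopf $*$-algebra quotient of any dimension.
\end{remark}

\end{document}
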